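# A short proof that weakly guided states of a biperiodic Schrödinger operator lie on an analytic curve

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bentosela, Bourrely, Dermenjian and Soccorsi studied $-\Delta-gW^2$ on $\mathbb R^3$, with $W$ periodic in two directions and decaying in the third. They proved that, at low energy and small coupling, the quasi-momenta at which the Birman–Schwinger equation is singular form a simple closed real analytic curve. We give a short, self-contained proof. Taking the transverse decay rate as the radial coordinate in the Brillouin zone reduces the theorem to one application of Rouché's theorem. The proof gives an explicit coupling threshold and exhibits the curve as a polar graph. We also show that guided states occur exactly on this curve, which removes an exceptional circle from the original result.

## 1. Statement

Let $\mathcal L\subset\mathbb R^2$ be a lattice, and give $\mathbb T=\mathbb R^2/\mathcal L$ the translation-invariant measure of total mass one. Points of $\mathbb R\times\mathbb T$ are written $(x,y)$. Norms and inner products are those of $L^2(\mathbb R\times\mathbb T)$, and the inner product is linear in its first argument.

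Let $\mathcal L^*=\{K:K\cdot\mathcal L\subset2\pi\mathbb Z\}$ be the dual lattice and $b$ the length of its shortest nonzero vector. The Brillouin zone
$$\mathcal B=\{k\in\mathbb R^2:\ |k|\le|k+K|\ \text{ for all }K\in\mathcal L^*\}$$
contains the disc $|k|\le b/2$. Since $|K|\le|k+K|+|k|\le 2|k+K|$ on $\mathcal B$, we have
$$|k+K|\ge b/2\qquad(k\in\mathcal B,\ K\in\mathcal L^*\setminus\{0\}).\tag{1}$$

Throughout, we assume that
$$W\text{ is real and bounded},\qquad W\neq0,\qquad(1+|x|)W\in L^2(\mathbb R\times\mathbb T).\tag{H}$$
The Bloch fibres of $-\Delta-gW^2$ are the operators
$$H(k)=H_0(k)-gW^2,\qquad H_0(k)=-\partial_x^2+(-i\nabla_y+k)^2,$$
with domain $H^2(\mathbb R\times\mathbb T)$. A *guided state* of energy $E$ and quasi-momentum $k$ is an eigenfunction of $H(k)$ with eigenvalue $E$.

Fix $\delta>0$, put $E_\delta=b^2/(4(1+\delta))$, and let $0<E<E_\delta$. For $k\in\mathcal B$ with $|k|^2\ne E$, the Birman–Schwinger operator $\Gamma_k=W(H_0(k)-E-i0)^{-1}W$ is defined by the kernel
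$$W(x,y)W(x',y')\sum_{K\in\mathcal L^*}\frac{e^{-\kappa_K|x-x'|}}{2\kappa_K}\,e^{iK\cdot(y-y')},\qquad \kappa_K=\kappa_K(k)=\sqrt{|k+K|^2-E}.\tag{2}$$
All these roots are positive, except that $\kappa_0=-i\sqrt{E-|k|^2}$ when $|k|^2<E$. The set to be determined is
$$\mathcal C_g(E)=\{k\in\mathcal B:\ |k|^2\ne E,\ \ 1-g\Gamma_k\text{ is not invertible}\}.$$

Define the following positive constants, none of which depends on $E$:
$$a=\frac{\|W\|^2}{2},\qquad\eta=\frac b2-\sqrt{E_\delta},\qquad M=\|W\|\,\|xW\|+\frac{\|W\|_\infty^2}{2\eta\sqrt{E_\delta}},\qquad g_0=\min\Big\{\frac1{3M},\frac{2\eta}{3a}\Big\}.$$
Write $\omega(\theta)=(\cos\theta,\sin\theta)$.

**Theorem 1.** *Assume (H), and let $0<E<E_\delta$ and $0<g<g_0$. There is a real analytic $2\pi$-periodic function $h:\mathbb R\to\mathbb R$ such that*
$$\mathcal C_g(E)=\Big\{\sqrt{E+h(\theta)^2}\;\omega(\theta):\ \theta\in\mathbb R\Big\},\qquad|h(\theta)-ag|\le\tfrac32aMg^2<\tfrac12ag.\tag{3}$$
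*In particular, $\mathcal C_g(E)$ is a compact one-dimensional real analytic manifold and a simple closed curve. It lies in the annulus*
$$\Omega=\Big\{k:\ E+\tfrac14a^2g^2<|k|^2<E+\tfrac94a^2g^2\Big\}\subset\mathcal B$$
*and is not homotopic to a point in $\Omega$. Every $k\in\Omega$ satisfies*
$$\sqrt E+c_-g^2<|k|<\sqrt E+c_+g^2,\qquad c_-=\frac{a^2}{4b},\quad c_+=\frac{9a^2}{8\sqrt E}.\tag{4}$$

The next result is a complement. It is not used in the proof of Theorem 1.

**Theorem 2.** *Under the same assumptions, let $k\in\mathcal B$. Then $E$ is an eigenvalue of $H(k)$ if and only if $k\in\mathcal C_g(E)$, and in that case it is simple. If moreover $W\to0$ uniformly as $|x|\to\infty$, then the eigenfunction $u$ satisfies $e^{\alpha|x|}u\in L^2$ whenever $0<\alpha<\sqrt{|k|^2-E}$.*

## 2. Previous work and what is new

### The known theorem

Bentosela, Bourrely, Dermenjian and Soccorsi [1] consider a rectangular lattice and a bounded nonzero $W\ge0$ with $W=O((1+|x|)^{-(3+\epsilon)/2})$. These assumptions imply (H). Their main result [1, Theorem 1.1] says that, for $g<g_0(\delta,W)$, the set $\mathcal C_g(E)$ is a simple closed real analytic curve, non-contractible in an annulus whose radii have size $\sqrt E+c_\pm g^2$. Theorem 1 contains this statement, including the uniformity of $g_0$ in $E$.

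They also show that guided states exist on $\mathcal C_g(E)$, decay faster than any power, and can occur only on $\mathcal C_g(E)$ or on the circle $|k|^2=E$ [1, Theorem 1.2]. They exclude that circle only under additional smoothness and support assumptions, including that $W$ vanishes on a half-space [1, Corollary 1.1].

Our conventions differ from theirs in three harmless ways.

- Multiplication by $e^{ik\cdot y}$ takes our periodic functions to their quasi-periodic ones. Our $\mathcal B$ is the closure of their half-open rectangle.
- The kernel printed in the arXiv version of [1] corresponds to one half of the operator defined by (2). This only rescales $g$.
- Their annuli have the form $q_-g<\kappa_0(k)<q_+g$, where, in our normalization, $q_-<a<q_+$ are fixed. By (3), the curve lies in any such annulus once $g$ is below a threshold independent of $E$.

To my knowledge, [1] contains the only previous proof of this theorem. Related work addresses different questions. Filonov and Klopp [2] prove absolute continuity of the spectrum for superexponentially decaying partially periodic potentials. Merzon et al. [3] construct weakly trapped waves for a two-dimensional periodic Helmholtz equation. Black et al. [4] prove analyticity of surface bands outside a null set, for potentials compactly supported in two or more transverse directions.

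### What is borrowed

Splitting off the rank-one singularity of the Birman–Schwinger operator and reducing to a scalar equation is Simon's weak-coupling method [5]. It was applied to waveguides in [6], and the splitting is also used in [1]. Rouché's theorem has been used to locate an individual weakly coupled eigenvalue, for example in [7, 8]. The decay estimate in Theorem 2 is Agmon's standard argument [9].

### What is new

The proof in [1] follows the largest eigenvalue $\lambda_1(k)$ of $\Gamma_k$ and studies its level set. It has five stages:

1. Hilbert–Schmidt estimates for lattice sums.
2. Isolation of $\lambda_1$ by resolvent estimates and Riesz projections.
3. Analytic perturbation theory for $\lambda_1$, combined with Hartogs' theorem.
4. A lower bound on $\nabla\lambda_1$, using the Feynman–Hellmann formula, further lattice sums and eigenvector estimates.
5. A topological analysis of the level set.

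We instead keep $E$ fixed and substitute $k=\sqrt{E+\kappa^2}\,\omega(\theta)$ into Simon's scalar equation, allowing $\kappa$ to be complex. On each ray the equation becomes $\kappa=ag+O(g^2)$, with an error that is holomorphic in $\kappa$ and uniform in $E$ and $\theta$. Rouché's theorem then gives existence, uniqueness and nondegeneracy together.

Stages 2, 4 and 5 disappear. Stages 1 and 3 are replaced by two pointwise bounds, one on a kernel and one on a Fourier multiplier. No result of [1] is used.

The proof also gives the polar representation and error bound (3), an explicit $g_0$, arbitrary lattices, and the weaker hypothesis (H). Theorem 2 implies [1, Theorem 1.2], and it gives the conclusion of [1, Corollary 1.1] without the additional assumptions.

## 3. Proof of Theorem 1

### Step 1. The operator $\Gamma_k$ is rank one plus uniformly bounded

For $\operatorname{Re}\kappa\ge0$ and $\kappa\ne0$, let $A(\kappa)$ be the operator with kernel
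$$W(x,y)\,\frac{e^{-\kappa|x-x'|}-1}{2\kappa}\,W(x',y').$$
Since $|e^{-z}-1|\le|z|$ for $\operatorname{Re}z\ge0$, this kernel is dominated by $\frac12(|x|+|x'|)\,|W(x,y)W(x',y')|$. Taking the $L^2$ norm of the kernel gives
$$\|A(\kappa)\|\le\|W\|\,\|xW\|.$$

Let $U=\{k\in\mathbb C^2:\operatorname{Re}k\in\mathcal B,\ |\operatorname{Im}k|<\eta\}$. For $k\in U$, let $R(k)$ be the Fourier multiplier whose symbol at $(\xi,K)\in\mathbb R\times\mathcal L^*$ is $0$ for $K=0$ and
$$\frac1{\xi^2+(k+K)\cdot(k+K)-E}\qquad\text{for }K\ne0.$$
Here the dot product is bilinear. By (1), the real part of the denominator is at least $b^2/4-\eta^2-E_\delta=2\eta\sqrt{E_\delta}$. Hence
$$\|R(k)\|\le\frac1{2\eta\sqrt{E_\delta}}.\tag{5}$$

It follows that
$$T(\kappa,k):=A(\kappa)+WR(k)W\qquad\text{satisfies}\qquad\|T(\kappa,k)\|\le M.$$
This operator is self-adjoint when $\kappa$ and $k$ are real. It is also holomorphic in operator norm on $\{\operatorname{Re}\kappa>0\}\times\operatorname{int}U$. Indeed, the kernel of $A$ and the symbol of $R$ are pointwise holomorphic and obey the parameter-independent bounds above. By Cauchy's inequalities, their local Taylor series converge in $L^2$ and $L^\infty$, respectively.

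For $\mu>0$, the function $e^{-\mu|x|}/(2\mu)$ has Fourier transform $(\xi^2+\mu^2)^{-1}$. Thus the terms with $K\ne0$ in (2) give exactly $WR(k)W$. Adding the term $K=0$, we obtain
$$\Gamma_k=\frac1{2\kappa_0}\langle\,\cdot\,,W\rangle W+T(\kappa_0,k)\qquad(k\in\mathcal B,\ |k|^2\ne E).\tag{6}$$

### Step 2. A scalar equation

Since $gM<1/3$, we may define
$$\phi(\kappa,k)=(1-gT(\kappa,k))^{-1}W,\qquad F(\kappa,k)=\frac g2\langle\phi(\kappa,k),W\rangle.$$
The function $F$ is holomorphic where $T$ is, and it is real for real $\kappa$ and $k$. The Neumann series gives $\|\phi-W\|\le\frac32gM\|W\|$, so
$$|F(\kappa,k)-ag|\le\tfrac32aMg^2<\tfrac12ag.\tag{7}$$

By (6), with $T$ and $\phi$ evaluated at $(\kappa_0,k)$,
$$1-g\Gamma_k=(1-gT)\Big(1-\frac g{2\kappa_0}\langle\,\cdot\,,W\rangle\phi\Big).$$
The first factor is invertible. The second is the identity minus a rank-one operator of trace $F/\kappa_0$. It is therefore invertible unless $F=\kappa_0$, in which case its kernel is $\mathbb C\phi$. Consequently, for $k\in\mathcal B$ with $|k|^2\neq E$,
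$$k\in\mathcal C_g(E)\iff\kappa_0(k)=F(\kappa_0(k),k).\tag{8}$$

By (7), this equation forces $\kappa_0(k)$ into the disc
$$D=\{\kappa\in\mathbb C:\ |\kappa-ag|<ag/2\}.$$
That disc misses the imaginary axis, so no $k$ with $|k|^2<E$ belongs to $\mathcal C_g(E)$.

### Step 3. Exactly one solution on each ray

Let $G=\{\kappa:\operatorname{Re}\kappa>0,\ |\kappa|<\eta\}$. Since $3ag/2<\eta$, we have $\overline D\subset G$. On $G$, the number $E+\kappa^2$ avoids $(-\infty,0]$, so the principal root $r(\kappa)=\sqrt{E+\kappa^2}$ is holomorphic. As $\operatorname{Re}r>0$,
$$|r-\sqrt E|^2\le|r-\sqrt E|\,|r+\sqrt E|=|\kappa|^2<\eta^2.$$
Hence $|r|<b/2$ and $|\operatorname{Im}r|<\eta$, so $r(\kappa)\omega(\theta)\in\operatorname{int}U$ for all real $\theta$. The function
$$f(\kappa,\theta)=\kappa-F\big(\kappa,\,r(\kappa)\omega(\theta)\big)$$
is therefore holomorphic in a neighbourhood of $G\times\mathbb R$ in $\mathbb C^2$.

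For real $\kappa\in D$, the points $k\in\mathcal B$ with $\kappa_0(k)=\kappa$ are exactly the points $r(\kappa)\omega(\theta)$. Thus Step 2 says that
$$\mathcal C_g(E)=\{r(\kappa)\omega(\theta):\ \kappa\in D\cap\mathbb R,\ \theta\in\mathbb R,\ f(\kappa,\theta)=0\}.$$

Fix a real $\theta$. On $\partial D$, estimate (7) gives
$$|f(\kappa,\theta)-(\kappa-ag)|<|\kappa-ag|.$$
By Rouché's theorem, $f(\cdot,\theta)$ has exactly one zero $h(\theta)$ in $D$, and this zero is simple. It is real, because $f(\cdot,\theta)$ is real on $[ag/2,3ag/2]$ and, by (7), is negative at the left endpoint and positive at the right endpoint.

Since the zero is simple and unique, the analytic implicit function theorem shows that $h$ is real analytic. Uniqueness also makes it $2\pi$-periodic. Together with (7), this proves (3).

The polar graph of a positive, periodic, real analytic function is an analytically embedded circle winding once around the origin. Hence $\mathcal C_g(E)$ is not contractible in any subset of $\mathbb R^2\setminus\{0\}$ containing it. By (3), it lies in $\Omega$.

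Finally, every $k\in\Omega$ satisfies $\sqrt E<|k|<r(3ag/2)<b/2$. Thus $\Omega\subset\mathcal B$, and (4) follows from
$$|k|-\sqrt E=\frac{|k|^2-E}{|k|+\sqrt E},\qquad 2\sqrt E<|k|+\sqrt E<b.\qquad\blacksquare$$

## 4. Proof of Theorem 2

**The case $|k|^2>E$.** Here $H_0(k)-E\ge|k|^2-E>0$, and $\Gamma_k=W(H_0(k)-E)^{-1}W$. The maps
$$u\mapsto Wu,\qquad v\mapsto g(H_0(k)-E)^{-1}Wv$$
are mutually inverse between $\ker(H(k)-E)$ and $\ker(1-g\Gamma_k)$. By Step 2, the latter space has dimension one if $k\in\mathcal C_g(E)$ and dimension zero otherwise.

**The case $|k|^2\le E$.** Such a $k$ is not in $\mathcal C_g(E)$, so we must show that $H(k)u=Eu$ implies $u=0$. Put
$$p=\sqrt{E-|k|^2},\qquad v=Wu,\qquad u_0(x)=\int_{\mathbb T}u\,dy,\qquad\sigma(x)=g\int_{\mathbb T}Wv\,dy.$$
The nonzero and zero Fourier modes of the eigenvalue equation give, respectively,
$$u-u_0=gR(k)Wv,\qquad-u_0''-p^2u_0=\sigma.\tag{9}$$
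By the Cauchy–Schwarz inequality,
$$\int_{\mathbb R}|\sigma(t)|\,dt\le g\|W\|\,\|v\|,\qquad\int_{\mathbb R}|t\sigma(t)|\,dt\le g\|xW\|\,\|v\|.$$

Since $u_0\in H^2(\mathbb R)$, both $u_0$ and $u_0'$ tend to zero at $\pm\infty$. If $p=0$, integrating (9) from $\pm\infty$ gives in addition
$$|tu_0'(t)|\le\int_{|\tau|\ge|t|}|\tau\sigma(\tau)|\,d\tau\longrightarrow0\qquad(|t|\to\infty).$$

Let $s(t)=\sin(pt)/p$ if $p>0$, and $s(t)=t$ if $p=0$. For fixed $x$, the Wronskian
$$w(t)=s(t-x)u_0'(t)-s'(t-x)u_0(t)$$
then tends to zero at $\pm\infty$ in both cases. It satisfies $w(x)=-u_0(x)$ and $w'(t)=-s(t-x)\sigma(t)$. Since $|s(t)|\le|t|$,
$$2|u_0(x)|\le\int_{\mathbb R}|w'(t)|\,dt\le g\big(|x|\,\|W\|+\|xW\|\big)\|v\|.\tag{10}$$
Thus $\|Wu_0\|\le g\|W\|\,\|xW\|\,\|v\|$. Combining this with (5) and (9), we get
$$\|v\|\le\|Wu_0\|+g\|WR(k)Wv\|\le gM\|v\|.$$
As $gM<1$, we have $v=0$. Now (10) gives $u_0=0$, and (9) gives $u=0$.

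**Decay.** Let $u$ be a guided state, and take $\alpha>0$ with $\gamma:=|k|^2-E-\alpha^2>0$. The function $\psi_n(x)=e^{\alpha\min(|x|,n)}$ is bounded and Lipschitz, with $|\psi_n'|\le\alpha\psi_n$. Test the eigenvalue equation against $\psi_n^2u$ and take real parts. Since $|k+K|\ge|k|$ for all $K\in\mathcal L^*$, we obtain
$$g\|W\psi_nu\|^2=\|\partial_x(\psi_nu)\|^2-\|\psi_n'u\|^2+\|(-i\nabla_y+k)\psi_nu\|^2-E\|\psi_nu\|^2\ge\gamma\|\psi_nu\|^2.$$
Choose $L$ such that $gW^2\le\gamma/2$ for $|x|>L$. Then
$$\tfrac12\gamma\|\psi_nu\|^2\le g\|W\|_\infty^2e^{2\alpha L}\|u\|^2.$$
Monotone convergence as $n\to\infty$ gives $e^{\alpha|x|}u\in L^2$. $\blacksquare$
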